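\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Strictly optimal frequency hopping sequences:\\ a short proof of the results of Bao and Ji}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bao and Ji characterized the sets of frequency hopping sequences (FHSs) with optimal partial Hamming correlation in terms of difference packings, and obtained eleven families of them. We give a short, self-contained proof of the characterization and of the existence of all eleven families. Six of the families come from a single lemma about roots of unity. No cyclotomic numbers, induction over prime factors or quoted existence theorems for designs are needed. The families of lengths $4v$ and $6v$ are obtained under weaker congruence conditions than before. We also show that lengths $5$ and $7$ must be excluded from the family of odd length.
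\end{abstract}

\begin{IEEEkeywords}
Frequency hopping sequences, partial Hamming correlation, cyclic difference packings, roots of unity.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{I}{n} a frequency hopping system each user changes frequency according to a periodic sequence, and interference arises when two signals meet on one frequency. The number of such meetings in a full period is subject to the lower bounds of Lempel and Greenberger \cite{LG} and of Peng and Fan \cite{PF}. A receiver often observes only part of a period. One therefore asks for frequency hopping sequences (FHSs) that are optimal for every window length at once. These are called strictly optimal.

In 2004, Eun et al.\ \cite{EJHS} introduced this notion for one sequence. Zhou et al.\ \cite{ZTNP} treated sets of sequences in 2012, and Cai et al.\ \cite{CZYT} sharpened the bounds in 2014. In 2015, Bao and Ji \cite{BJ} refined the correspondence between FHSs and difference packings \cite{FMM,GMY} to take windows into account. Further constructions were given in \cite{CYZT,FCT,Bao,CFW}.

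The main result of \cite{BJ} has two parts. One is the characterization, which is Theorem \ref{char} below. The other is the following existence theorem. We write $(n,M,\lambda;l)$ for $M$ sequences of length $n$ over $l$ frequencies with maximum periodic correlation $\lambda$.

\begin{theorem}\label{main}
For each row of Table \ref{tab} there is a strictly optimal $(n,M,\lambda;l)$-FHS set. Its maximum correlation over windows of length $L$ is $\lceil \lambda L/n\rceil$ for $1\le L\le n$.
\end{theorem}

\begin{table}[!ht]
\caption{The families of strictly optimal FHS sets}\label{tab}
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|p{5.3cm}|c|}
\hline
Row & $n$ & $M$ & $\lambda$ & $l$ & Constraints & Proof\\ \hline
1 & $2u$ & 1 & 2 & $u$ & $u\ge2$ & Thm.\ \ref{half}\\
2 & $2u+1$ & 1 & 2 & $u$ & $u\ge4$ & Thm.\ \ref{half}\\ \hline
3 & $2v$ & 1 & 2 & $(2v+1)/3$ & all $p_i\equiv1\pmod{12}$ & Thm.\ \ref{six}\\
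4 & $8v$ & 1 & 2 & $(8v+1)/3$ & all $p_i\equiv1\pmod{6}$ & Thm.\ \ref{six}\\
5 & $32v$ & 1 & 2 & $(32v+1)/3$ & all $p_i\equiv1\pmod{12}$ & Thm.\ \ref{six}\\
6 & $3v$ & 1 & 3 & $(3v+1)/4$ & all $p_i\equiv1\pmod{4}$ & Thm.\ \ref{six}\\
7 & $4v$ & 1 & 2 & $(4v+2)/3$ & all $p_i\equiv1\pmod{6}$ & Thm.\ \ref{six}\\
8 & $6v$ & 1 & 2 & $2v+1$ & all $p_i\equiv1\pmod{4}$ & Thm.\ \ref{six}\\ \hline
9 & $p(p^m-1)$ & $p^{m-1}$ & $p$ & $p^m$ & & Thm.\ \ref{field}\\ \hline
10 & $evw$ & $f$ & $e$ & $(v-1)w+\frac{ew}{r}$ & $q_1\ge p_1>2e$, $\gcd(e,w)=1$,\newline $v\ge(2e-1)(e/r-1)$ & Thm.\ \ref{rec1}\\ \hline
11 & $v\frac{q^m-1}{d}$ & $d$ & $\frac{q-1}{d}$ & $vq^{m-1}$ & $d\mid q-1$, $\gcd(d,m)=1$, $q^m\le p_1$,\newline $\frac{q^m-1}{d}$ divides all $p_i-1$ & Cor.\ \ref{last}\\ \hline
\end{tabular}

\medskip
\parbox{0.92\textwidth}{The integers $v,w>1$ have prime divisors $p_1<p_2<\cdots$ and $q_1<q_2<\cdots$, respectively. Further, $p$ is a prime, $q$ is a prime power and $m\ge2$. In row 10, $e>1$ divides all $p_i-1$, $f=(p_1-1)/e$, and $r>1$ divides $e$ and all $q_i-1$.}
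\end{table}

The table differs from the statements in the arXiv text of \cite{BJ} as follows.
\begin{itemize}
\item Rows 7 and 8 are more general. There the conditions are $p_i\equiv7\pmod{12}$ and $p_i\equiv5\pmod 8$.
\item The bound on $v$ in row 10 follows from the condition $v>e(e-2)$ used there. It also follows from the variant $v\ge p_1e/r$ recorded in \cite[Table I]{Bao}.
\item Row 2 is claimed there for $u\ge2$. It is false for $u=2,3$, as we prove.
\item Row 11 has the form recorded in \cite[Table I]{Bao}. The conditions $d\mid q-1$ and $\gcd(d,m)=1$ belong to its input sets, and the table of \cite{BJ} lists them for those sets, but they are missing from \cite[Corollary 6.11]{BJ}.
\end{itemize}

The main simplification concerns rows 2--8. In \cite{BJ}, row 2 takes four constructions, according to $n$ modulo $8$. Here it takes one change to seven positions of the pairing $t\leftrightarrow-t$, and one example. Rows 3--6 are deduced there from quoted theorems of Buratti and Zuanni \cite{BZ98,BZ01}. Rows 7 and 8 need a product construction with difference matrices and an induction, and row 8 also needs estimates for cyclotomic numbers of order four. Here all six rows follow from Lemma \ref{lift} and explicit blocks, which are checked by identities among roots of unity. In row 10, a single formula replaces a chain of constructions for nested relative packings. For the characterization and rows 1, 9 and 11 we keep the ideas of \cite{BJ} and only shorten the verification. The auxiliary statements of \cite{BJ} on relative difference families and packings are neither used nor reproved. Citations serve only to give credit: the proofs assume nothing beyond the Chinese Remainder Theorem, primitive roots and basic facts on finite fields.

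Section II proves the lower bound, and Section III the characterization. Sections IV, V and VI contain the combinatorial, direct and recursive constructions, respectively. Section VII closes with some remarks.

\section{The lower bound on the partial Hamming correlation}

Let $S=(x_0,\ldots,x_{M-1})$ be a family of functions $x_i:\Z\to F$ of period $n\ge2$, where $|F|=l\ge2$. A \emph{shift} is a triple $(i,j,\tau)$ with $\tau\in\Z_n$ that is not of the form $(i,i,0)$. There are $M(nM-1)$ shifts. When $M=1$ we write just $\tau$. A \emph{hit} of the shift is an integer $t$ with $x_i(t)=x_j(t+\tau)$. For $1\le L\le n$, the \emph{maximum partial Hamming correlation} $H(S;L)$ is the largest number of hits of one shift among $L$ consecutive integers. We call $S$ an $(n,M,\lambda;l)$-FHS set if $H(S;n)=\lambda$. Put
\[
I=\left\lfloor\frac{nM}{l}\right\rfloor,\qquad
\Lambda=\left\lceil\frac{2InM-(I+1)Il}{(nM-1)M}\right\rceil .
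\]
This is the Peng--Fan bound, and for $M=1$ it is the Lempel--Greenberger bound.

\begin{lemma}[\cite{PF,CZYT,BJ}]\label{bound}
We have $H(S;L)\ge\lceil\Lambda L/n\rceil$. Moreover, $\Lambda=\lceil I/M\rceil$ if $nM>l$, and $\Lambda=0$ otherwise.
\end{lemma}

\begin{IEEEproof}
If the frequency $c$ occurs $k_c$ times in one period of $S$, then the shifts together have $\sum_c k_c(k_c-1)$ hits per period. Since $(k_c-I)(k_c-I-1)\ge0$, this sum is at least $2InM-(I+1)Il$. So some shift has at least $\Lambda$ hits per period. Each of them lies in $L$ of the $n$ cyclic windows, and averaging gives the bound.

Write $nM=Il+\rho$. The fraction defining $\Lambda$ vanishes if $nM\le l$. In general it equals $(I-\delta)/M$, where $\delta=I(l-1-\rho)/(nM-1)\ge0$. If $nM>l$, then $\delta<1$, because the denominator of $\delta$ exceeds its numerator by $(I+1)(\rho+1)-2>0$.
\end{IEEEproof}

\begin{definition}\rm
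The set $S$ is \emph{strictly optimal} if $H(S;L)=\lceil\Lambda L/n\rceil$ for all $1\le L\le n$.
\end{definition}

Since $\Lambda\le\lceil n/2\rceil<n$, the members of a strictly optimal set are distinct.

\begin{lemma}\label{arith}
In every row of Table \ref{tab} we have $\Lambda=\lambda$.
\end{lemma}

\begin{IEEEproof}
We check that $(\lambda-1)M<I\le\lambda M$; the inequality $nM>l$ will be clear in each case. In rows 1--8, $M=1$ and $I=\lambda$. In row 9, $I=\lambda M-1$ and $M\ge2$. In row 11, $I=q-1=\lambda M$. In row 10, put $c=e/r-1$, so that $nM/l=efv/(v+c)\le ef$. This quotient is at least $ef-f+1$ if and only if $(f-1)v\ge(ef-f+1)c$. The latter holds because $v\ge(2e-1)c$ and, as $f\ge2$, we have $(f-1)(2e-1)\ge ef-f+1$.
\end{IEEEproof}

\section{The combinatorial characterization}

Consider $M$ partitions $(B^i_c)_{c\in F}$ of $\Z_n$, $0\le i<M$. A block may be empty, just as a sequence may omit a frequency. To each shift $(i,j,\tau)$ attach the set $D$ of integers $t$ such that, modulo $n$, $(t,t+\tau)\in B^i_c\times B^j_c$ for some $c$. The partitions form a \emph{partition-type balanced nested cyclic difference packing} (BNCDP) of size $l$ and index $\lambda$ if every such $D$ has at most $\lambda$ elements per period. Let $d_k$ be the minimum of $n$ and of all distances from an element of some $D$ to the $k$th next element of the same $D$. This is the quantity $d^{\mathcal B}_k$ of \cite{BJ}.

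\begin{theorem}[\cite{BJ}]\label{char}
Let $\lambda=\Lambda$. The rule $B_c^i=x_i^{-1}(c)$ is a bijection between strictly optimal $(n,M,\lambda;l)$-FHS sets and partition-type BNCDPs of size $l$ and index $\lambda$ with $d_k\ge\lfloor nk/\lambda\rfloor$ for $1\le k\le\lambda$.
\end{theorem}

\begin{IEEEproof}
The rule matches sequences with partitions, and $D$ becomes the set of hits. A window of length $L$ can contain $k+1$ successive hits exactly when the first and last are less than $L$ apart. Hence $H(S;L)\le k$ if and only if $L\le d_k$.

By Lemma \ref{bound}, strict optimality means that $H(S;L)\le\lceil\lambda L/n\rceil$ for all $L$. For $L=n$ this is the condition on the index, which settles the case $\lambda=0$. For $L=\lfloor nk/\lambda\rfloor$ it gives $d_k\ge\lfloor nk/\lambda\rfloor$. Conversely, given these inequalities and any $L$, the number $k=\lceil\lambda L/n\rceil$ satisfies $L\le\lfloor nk/\lambda\rfloor\le d_k$.
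\end{IEEEproof}

The characterization of individual FHSs is the case $M=1$, where $\Lambda=\lfloor n/l\rfloor$ for $n>l$. In applications only $d_1$ matters. Call $S$ \emph{$N$-spaced} if any two different hits of the same shift are at least $N$ apart. This holds in particular if each shift determines its hits modulo $N$.

\begin{corollary}\label{spaced}
Suppose that $\Lambda\mid n$, or that $\Lambda=2$ and $n\ge4$. Then $S$ is strictly optimal if and only if it is $\lfloor n/\Lambda\rfloor$-spaced.
\end{corollary}

\begin{IEEEproof}
Put $N=\lfloor n/\Lambda\rfloor$. Being $N$-spaced is the condition $d_1\ge N$. It allows at most $\lfloor n/N\rfloor=\Lambda$ hits per period, so $d_\Lambda=n$. For $k<\Lambda$ it gives $d_k\ge kN=\lfloor nk/\Lambda\rfloor$.
\end{IEEEproof}

By Lemma \ref{arith}, to prove Theorem \ref{main} it now suffices to find an $\lfloor n/\lambda\rfloor$-spaced family for each row.

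\section{Combinatorial constructions}

We describe a single sequence by its \emph{classes}, the sets of positions in $\Z_n$ that carry one frequency.

\subsection{Strictly optimal FHSs over $\lfloor n/2\rfloor$ frequencies}

\textbf{Construction A.} For $n=2u\ge4$, take the classes $\{t,1-t\}$, as in \cite{BJ}. For $n=2u+1\ge11$, take
\[
\{-2,0,1\},\qquad\{-1,3\},\qquad\{-3,2\},\qquad\{t,-t\}\quad(4\le t\le u).
\]
For $n=9$, take $\{0,1,3\}$, $\{2,7\}$, $\{4,5\}$, $\{6,8\}$.

\begin{theorem}\label{half}
Let $n\ge4$. A strictly optimal $(n,1,2;\lfloor n/2\rfloor)$-FHS set exists if and only if $n\ne5,7$.
\end{theorem}

\begin{IEEEproof}
Construction A has $u=\lfloor n/2\rfloor$ classes, and we show that it is $u$-spaced. For even $n$, a hit satisfies $2t+\tau\equiv1\pmod{2u}$, which determines $t$ modulo $u$.

For odd $n$ we may assume $1\le\tau\le u$, since the hits of $-\tau$ are a translate of those of $\tau$. For $n=9$ the hit sets of $\tau=1,2,3,4$ are $\{0,4\}$, $\{1,6\}$, $\{0\}$, $\{7\}$. Let $n\ge11$. The classes $\{t,-t\}$ give each $\tau$ at most one hit in $\Z_n$, namely $-\tau/2$, and give none to $\tau=2,4$. The first three classes give one hit to each of $\tau=1,2,3,4,5$, namely $0,-2,-2,-1,-3$. So two hits can occur only for $\tau=1,3,5$, where they are $\{0,u\}$, $\{-2,u-1\}$, $\{-3,u-2\}$. Each of these pairs has cyclic distance $u$.

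It remains to exclude $n=5,7$. A binary sequence differs from any of its translates in an even number of places. So for $n=5$ the periodic correlation is odd and cannot be $2$. For $n=7$, two hits of one shift must differ by $\pm3$. Thus at most six pairs of positions lie within classes, and the class sizes are $3,2,2$ or $3,3,1$. No class is a three-term progression with difference $1$ or $2$. Up to translation and reflection, one class is therefore $\{0,1,3\}$ or $\{0,3,4\}$. The only other pairs that can then lie within a class are $\{4,5\}$ and $\{4,6\}$ in the first case, and $\{6,1\}$ in the second. These supply neither a triple nor two disjoint pairs.
\end{IEEEproof}

\subsection{Strictly optimal FHSs from roots of unity}

Let $g=\lambda s$. A \emph{template} over $\Z_v$ is a family of blocks, each consisting of $\lambda+1$ entries $(h,c)\in\Z_g\times\Z_v$. Its \emph{lists} are the following multisets.
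\begin{itemize}
\item For $k\in\Z_s$, the list $E_k$ contains $c$ for each entry $(h,c)$ with $h\equiv k\pmod s$.
\item For $k\in\Z_g$, the list $\Delta_k$ contains $c'-c$ for each ordered pair of different entries $(h,c),(h',c')$ of one block with $h'-h=k$. Note that $\Delta_{-k}=-\Delta_k$.
\end{itemize}
The template is \emph{exact} if there is a set $T\subseteq\Z_v$ such that, for every list $A$, the products $c\xi$ with $c\in A$ and $\xi\in T$ run through $\Z_v\setminus\{0\}$ exactly once.

Over a field this is Buratti's method of strong difference families \cite{B99}; see in particular \cite[Lemma 2.1]{CFW}. For difference families over rings see also \cite{Fur}. The following form treats all $v$ at once.

\begin{lemma}\label{lift}
Let $\gcd(g,v)=1$. Suppose that for each prime $p\mid v$ there is an exact template over $\Z_p$, and that these templates agree, entry by entry, in their first coordinates. If there is an $s$-spaced sequence $x$ of length $g$ with $l_0$ classes, then there is an $sv$-spaced sequence of length $gv$ with $l_0+g(v-1)/(\lambda+1)$ classes.
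\end{lemma}

\begin{IEEEproof}
Let $T_p$ be the set belonging to the prime $p$. By the Chinese Remainder Theorem, choose a template over $\Z_v$ that reduces to the given ones. All members of its lists are units. A nonzero $\xi\in\Z_v$ of additive order $m$ equals $(v/m)y$ for a unique unit $y$ of $\Z_m$. Put $\xi$ in $T$ if $y\bmod p$ lies in $T_p$, where $p$ is the least prime factor of $m$. Dividing $\xi$ by a unit $c$ keeps $m$ and divides $y$ by $c$. Hence, for every $\xi\ne0$, each list has exactly one member $c$ with $\xi/c\in T$. So the template is exact.

Identify $\Z_{gv}$ with $\Z_g\times\Z_v$. By the condition on the $E_k$, the sets
\begin{equation}\label{classes}
\{(h+js,\,c\xi):(h,c)\in B\}\qquad(B\text{ a block},\ \xi\in T,\ 0\le j<\lambda)
\end{equation}
partition the $g(v-1)$ positions not divisible by $v$. Take them as classes, together with the sets $vC$, where $C$ is a class of $x$.

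Consider a shift $\tau=(k,y)$. If $y\ne0$, its hits come from the classes \eqref{classes}. The condition on $\Delta_k$ determines the pair of entries and $\xi$. Only $j$ is free, so the hit is determined modulo $sv$. If $y=0$, the classes \eqref{classes} give no hit. The hits are then $v$ times the hits of $x$ for the shift $\tau/v$, and are at least $sv$ apart.
\end{IEEEproof}

\begin{theorem}\label{six}
The sequences in rows 3--8 of Table \ref{tab} exist.
\end{theorem}

\begin{IEEEproof}
We apply Lemma \ref{lift} with $g=n/v$. For $g=2,3$ let $x$ be constant. For $g=4,6$ take $x$ from Construction A. For $g=8,32$ use the \emph{base triples}
\[
\begin{array}{ll}
g=8: & \{2,3,5\};\\
g=32: & \{7,8,11\},\ \{4,9,29\},\ \{6,15,21\},\ \{1,3,14\},\ \{2,12,26\}.
\end{array}
\]
Their elements cover each nonzero residue modulo $s=g/2$ once, and their differences cover $\Z_g\setminus\{0,s\}$ once. So these triples, their translates by $s$, and $\{0,s\}$ are the classes of an $s$-spaced sequence. For $g=2,3,4,6,8,32$ we thus have $l_0=1,1,2,3,3,11$, and Lemma \ref{lift} gives the values of $l$ in the table.

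It remains to give exact templates over $\Z_p$. In Cases 1--4, every list is a coset of one subgroup $U$ of $\Z_p^*$, so any transversal of $U$ serves as $T$. In Cases 1 and 2, $\iota^2=-1$ and $U=\{\pm1,\pm\iota\}$. In the other cases, $\omega$ has order $3$, $\Omega=\{1,\omega,\omega^2\}$, $U=\pm\Omega$ and $\theta=\omega-\omega^2$. Then the differences of $\Omega$ form $\theta U$, and
\begin{equation}\label{theta}
\theta^2=-3,\qquad 1-\theta=-2\omega,\qquad 1+\theta=-2\omega^2 .
\end{equation}

\emph{Case 1: $g=3$.} The single block $\{(0,1),(0,-1),(1,\iota),(1,-\iota)\}$ has $E_0=U$, $\Delta_0=2U$ and $\Delta_1=(1+\iota)U$.

\emph{Case 2: $g=6$.} Take
\[
\begin{array}{ll}
\{(0,1+\iota),(1,1),(1,\iota)\}, & \{(0,-1-\iota),(1,-\iota),(4,-1)\},\\
\{(0,1-\iota),(2,1),(2,-\iota)\}, & \{(0,-1+\iota),(2,\iota),(5,-1)\}.
\end{array}
\]
Then $E_1=E_2=\Delta_1=\Delta_2=U$ and $E_0=\Delta_0=\Delta_3=(1+\iota)U$.

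\emph{Case 3: $g=4$.} Take $\{0\}\times(-\Omega)$ and $\{(1,\theta\eta),(2,\eta),(3,-\theta\eta)\}$ for $\eta\in\Omega$. Then $E_0=U$, $E_1=\Delta_0=\theta U$ and $\Delta_2=2\theta U$. By \eqref{theta}, $\Delta_1=\{1-\theta,-1-\theta\}\Omega=2U$.

\emph{Case 4: $g=8$.} Let $\zeta$ generate $U$. Each row of the following array is a block, where a number $h$ in the column headed $c$ stands for $(h,c)$.
\[
\begin{array}{cccccc}
1&\zeta&\zeta^2&\zeta^3&\zeta^4&\zeta^5\\ \hline
3&2&3&\cdot&\cdot&\cdot\\
\cdot&5&2&3&\cdot&\cdot\\
\cdot&\cdot&5&2&5&\cdot\\
\cdot&\cdot&\cdot&5&2&3\\
1&\cdot&\cdot&\cdot&3&0\\
2&3&\cdot&\cdot&\cdot&5\\
0&\cdot&4&\cdot&0&\cdot\\
\cdot&4&\cdot&0&\cdot&2
\end{array}
\]
Each column is a complete residue system modulo $4$, so every $E_k$ equals $U$. Since $\zeta^b-\zeta^a=\zeta^{a+3}-\zeta^{b+3}$, we collect the differences within rows of column $\zeta^b$ minus column $\zeta^a$, and of column $\zeta^{a+3}$ minus column $\zeta^{b+3}$. For each $a=0,1,2$, these are $1,3,5,7$ modulo $8$ when $b=a+1$, and $0,2,4,6$ when $b=a+2$. This accounts for all $24$ pairs of entries. Hence $\Delta_k=(\zeta-1)U$ for odd $k$ and $\Delta_k=(\zeta^2-1)U$ for even $k$.

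\emph{Case 5: $g=2$.} Now $p\equiv1\pmod{12}$, so $U$ consists of squares. Let $T$ be a transversal of $U$ in the group of nonzero squares. It suffices that every list be the union of one coset of $U$ consisting of squares and one consisting of nonsquares. There is a nonsquare $a$ such that exactly two of the four nonzero numbers
\[
2,\qquad a-1,\qquad a+1,\qquad a\theta
\]
are squares:
\begin{itemize}
\item If $2\theta$ is a square, let $a$ be the least positive integer such that $a$ and $a+1$ are nonsquares. It exists because $(p-1)/2$ of the $p-3$ numbers $2,\ldots,p-2$ are nonsquares. Then $a-1$ is a square, and so is exactly one of $2$ and $a\theta$.
\item If $\theta$ is a square and $2$ is not, let $a=2$. The four numbers are $2$, $1$, $-\theta^2$, $2\theta$.
\item If $2$ is a square and $\theta$ is not, let $a=1/\theta$. By \eqref{theta} they are $2$, $-2\omega/\theta$, $-2\omega^2/\theta$, $1$.
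\end{itemize}
Up to sign, the first three numbers are the differences of $\{1,-1,a\}$. We can therefore order this set as $b_1,b_2,b_3$ so that exactly one of $a\theta$, $b_1-b_2$ is a square, and exactly one of $b_3-b_1$, $b_3-b_2$ is a square. Take $\{0\}\times(-a\Omega)$ and $\{(0,b_1\eta),(0,b_2\eta),(1,b_3\eta)\}$ for $\eta\in\Omega$. The lists have the required form:
\[
E_0=U\cup aU,\qquad \Delta_0=a\theta U\cup(b_1-b_2)U,\qquad \Delta_1=(b_3-b_1)U\cup(b_3-b_2)U .
\]

\emph{Case 6: $g=32$.} Multiply the first coordinates in Case 5 by $16$. Add the blocks $\{(h_1,c),(h_2,2c),(h_3,3c)\}$ for each base triple $h_1<h_2<h_3$ and each $c\in U\cup aU$. Then $E_0,\Delta_0,\Delta_{16}$ are the lists of Case 5, and every other list is a nonzero multiple of $U\cup aU$. So the same $T$ works.
\end{IEEEproof}

\emph{Remark.} The block in Case 1 is classical and goes back to Moore \cite{Moore}. Case 3 keeps the first coordinates of \cite[Lemma 4.5]{BJ} and changes the second ones. The existence of the designs behind Cases 4--6 is due to Buratti and Zuanni \cite{BZ98,BZ00,BZ01}. We have not compared our blocks with theirs, and claim no novelty for these three cases.

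\subsection{A cyclotomic construction of FHS sets}

\textbf{Construction B.} Let $e=kr$ with $r>1$, and let $v>1$ be coprime to $e$. Suppose that $r\mid p-1$ and $rM\le p-1$ for all primes $p\mid v$. Choose $a,b\in\Z_v$ such that, modulo each maximal prime power $p^m$ dividing $v$, $a$ is a primitive root and $b=a^{p^{m-1}(p-1)/r}$. Define
\[
z_i(t)=\bigl(t\bmod k,\ \ a^ib^{\lfloor t/k\rfloor}t\bmod v\bigr),\qquad 0\le i<M.
\]
Since $b^r=1$, these sequences have length $ev$, and the alphabet has size $ev/r$. For $r=e$ we write simply $z_i(t)=a^ib^tt\bmod v$. This is the construction of Cai et al.\ \cite{CZYT}, as extended in \cite{BJ}, written as a formula.

\begin{lemma}\label{cyc}
In Construction B each shift determines its hits modulo $v$. A shift $(i,i,\tau)$ with $e\mid\tau$ has no hits. Every orbit of $\langle b\rangle$ on $\Z_v\setminus\{0\}$ has size $r$.
\end{lemma}

\begin{IEEEproof}
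Modulo a prime $p\mid v$ we have $b=a^{(p-1)/r}$, so the elements $a^ib^c$ with $0\le i<M$ and $0\le c<r$ are distinct modulo $p$. Their differences are therefore units of $\Z_v$, which gives the last assertion. A hit requires $k\mid\tau$ and
\[
(a^i-a^jb^{\tau/k})\,t\equiv a^jb^{\tau/k}\tau\pmod v .
\]
The coefficient of $t$ is a unit unless $i=j$ and $e\mid\tau$. In that case a hit forces $v\mid\tau$, so $ev\mid\tau$, which is excluded.
\end{IEEEproof}

\section{Direct constructions of strictly optimal FHS sets}

The first set below is from \cite{BJ} (see also \cite{CYZT}), and the second is from \cite{ZTNP}. In each case $m\ge2$ and $\alpha$ is a primitive element of the larger field.

\textbf{Construction C1.} Let $R$ be an additive complement of $GF(p)$ in $GF(p^m)$. Put $x_a(t)=\alpha^t+t+a$ for $a\in R$.

\textbf{Construction C2.} Let $d\mid q-1$ and $\gcd(d,m)=1$. For $0\le i<d$, let $x_i(t)$ be the image of $\alpha^{i+dt}$ in the additive quotient $GF(q^m)/GF(q)$.

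\begin{theorem}\label{field}
These FHS sets are strictly optimal, with parameters $(p(p^m-1),p^{m-1},p;p^m)$ and $\bigl(\frac{q^m-1}{d},d,\frac{q-1}{d};q^{m-1}\bigr)$, respectively.
\end{theorem}

\begin{IEEEproof}
In C1, a hit of $(a,b,\tau)$ satisfies $\alpha^t(1-\alpha^\tau)=\tau+b-a$. If $\alpha^\tau=1$, this forces $a=b$ and $p\mid\tau$, so $p(p^m-1)\mid\tau$, which is excluded. Hence $t$ is determined modulo $p^m-1$.

In C2, a hit satisfies $\alpha^{dt}(\alpha^i-\alpha^{j+d\tau})\in GF(q)$, and the factor in parentheses is nonzero for every shift. So $dt$ is determined modulo $N=(q^m-1)/(q-1)$. Since $N\equiv m\pmod d$, we have $\gcd(d,N)=1$, and $t$ is determined modulo $N$.

Now apply Corollary \ref{spaced}. The values of $\Lambda$ are computed as for rows 9 and 11 in Lemma \ref{arith}.
\end{IEEEproof}

\section{Two recursive constructions}

The first construction combines two instances of Construction B. Its multipliers $\gamma_i(t)$ play the role of the rows of the difference matrix in \cite{BJ}. A related numbering of positions is used in \cite{NX}.

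\textbf{Construction D.} Assume the hypotheses of row 10. Let $z_i(t)=a^ib^tt\bmod v$ be the $f$ sequences of length $ev$ over $v$ frequencies given by Construction B. Since $rf\le p_1-1\le q_1-1$, the same construction gives $f$ sequences $z'_i$ of length $ew$ over $ew/r$ frequencies. Number the elements of each orbit of $\langle b\rangle$ on $\Z_v\setminus\{0\}$ from $1$ to $e$. For $v\nmid t$, let $\gamma_i(t)$ be $ie$ plus the number of $t\bmod v$. For $0\le i<f$ put
\[
y_i(t)=\begin{cases}
z'_i(t/v)&\text{if }v\mid t,\\
\bigl(z_i(t),\ \gamma_i(t)\lfloor t/v\rfloor\bmod w\bigr)&\text{if }v\nmid t,
\end{cases}
\]
where the two lines use disjoint alphabets.

\begin{theorem}\label{rec1}
Construction D gives a strictly optimal $\bigl(evw,f,e;(v-1)w+\frac{ew}{r}\bigr)$-FHS set.
\end{theorem}

\begin{IEEEproof}
We have $z_i(t)=0$ exactly when $v\mid t$. This gives the alphabet size, and shows that every hit of a shift $(i,j,\tau)$ satisfies $z_i(t)=z_j(t+\tau)$. We prove that the hits are congruent modulo $vw$. Assume that there is a hit. If all hits $t$ are multiples of $v$, then $v\mid\tau$, and $t/v$ is a hit of $z'$ for the shift $(i,j,\tau/v)$. By Lemma \ref{cyc}, $t/v$ is determined modulo $w$.

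Otherwise take a hit with $v\nmid t$. Put $\gamma=\gamma_i(t)$, $\gamma'=\gamma_j(t+\tau)$ and $c=\lfloor(t+\tau)/v\rfloor-\lfloor t/v\rfloor$. Then $1\le\gamma,\gamma'\le ef<q_1$ and
\begin{equation}\label{lin}
(\gamma-\gamma')\lfloor t/v\rfloor\equiv\gamma'c\pmod w .
\end{equation}
Suppose that $\gamma=\gamma'$. Then $i=j$, so $t\equiv b^\tau(t+\tau)\pmod v$. Thus $t$ and $t+\tau$ have the same orbit and the same number. This gives $v\mid\tau$, and then $e\mid\tau$ because the orbit has size $e$. Now \eqref{lin} gives $w\mid c=\tau/v$. As $\gcd(e,vw)=1$, we get $evw\mid\tau$, which is excluded.

So $\gamma\ne\gamma'$, and $\gamma-\gamma'$ is a unit modulo $w$. It also follows that $i\ne j$ or $v\nmid\tau$, so $(i,j,\tau)$ is a shift for $z$. By Lemma \ref{cyc}, all hits are congruent to $t$ modulo $v$. They therefore share $\gamma$, $\gamma'$ and $c$, and \eqref{lin} determines $\lfloor t/v\rfloor$ modulo $w$.
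\end{IEEEproof}

The second construction is Construction C of \cite{BJ}.

\begin{theorem}\label{rec2}
Let $v>1$, and suppose that $e\mid p-1$ and $eM\le p-1$ for all primes $p\mid v$. Let $(x_i)$ be a strictly optimal $(e,M,\lambda;l)$-FHS set with $\lambda\mid e$ and $eM>l$, and let $(z_i)$ come from Construction B with $r=e$. Then the sequences $y_i(t)=(z_i(t),x_i(t))$ form a strictly optimal $(ev,M,\lambda;vl)$-FHS set.
\end{theorem}

\begin{IEEEproof}
Both sets have the same $I$, and hence the same $\Lambda$. Let $t<t'$ be hits of $y$ for the shift $(i,j,\tau)$. By Lemma \ref{cyc}, $t'=t+kv$ for some $k\ge1$, and $(i,j,\tau\bmod e)$ is a shift for $x$. Since $v\equiv1\pmod e$, both $t$ and $t+k$ are hits of $x$. By Corollary \ref{spaced}, $k\ge e/\lambda$. So $y$ is $(ev/\lambda)$-spaced, and the same corollary completes the proof.
\end{IEEEproof}

\begin{corollary}\label{last}
The FHS sets in row 11 of Table \ref{tab} exist.
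\end{corollary}

\begin{IEEEproof}
Apply Theorem \ref{rec2} to Construction C2, for which $eM=q^m-1\le p_1-1$.
\end{IEEEproof}

This completes the proof of Theorem \ref{main}.

\section{Concluding remarks}

For the families considered here, strict optimality reduces to one condition on the distance between hits. The gain in rows 7 and 8 comes from blocks whose lists are all cosets of a group of roots of unity, so that no condition on power residues remains. The template of Case 5 is not of this kind, and row 5 inherits its condition $p_i\equiv1\pmod{12}$. A template for $g=32$ whose lists are single cosets of the sixth roots of unity would extend row 5 to $p_i\equiv1\pmod 6$. We do not know whether one exists.

\end{document}
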